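\documentclass[a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.4cm,right=2.4cm]{geometry}
\usepackage{hyperref}

\newtheorem{mythm}{Theorem}[section]
\newtheorem*{mythm*}{Theorem}
\newtheorem{myprop}[mythm]{Proposition}
\newtheorem{mylemma}[mythm]{Lemma}
\newtheorem{mycor}[mythm]{Corollary}
\newtheorem*{mycor*}{Corollary}
\theoremstyle{definition}
\newtheorem{mydef}[mythm]{Definition}
\newtheorem{myrem}[mythm]{Remark}
\newtheorem{myex}[mythm]{Example}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\st}{\eta^{\mathrm{st}}}
\newcommand{\bal}{\eta^{\mathrm{bal}}}
\newcommand{\seg}{\mathbin{\#}}
\DeclareMathOperator{\Hom}{Hom}
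\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\gldim}{gldim}

\title[Preprojective Algebras of Tensor Products]{Preprojective Algebras of Tensor Products of $d$-Representation Finite Algebras without Homogeneity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
S\"oderberg described the almost Koszul complexes of the higher preprojective algebra of $\Lambda_1\otimes\Lambda_2$ as mapping cones of Segre products, for acyclic, Koszul, $l$-homogeneous $d_i$-representation finite algebras $\Lambda_i$ over a perfect field. We remove the assumptions on acyclicity, Koszulity and the field, proving a conjecture of his on the way. By shifting the Segre product vertex by vertex, we also replace homogeneity with a condition that is necessary and sufficient for the construction: the orbits of the higher Auslander-Reiten translation must have the same mean length in the two algebras. Over a perfect field, the shifted product is then the preprojective algebra of a $(d_1+d_2)$-representation finite algebra derived equivalent to $\Lambda_1\otimes\Lambda_2$.

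We also determine the Nakayama automorphism of the preprojective algebra of every Dynkin species over an arbitrary field. It may involve a Galois conjugation, which corrects the formula in the literature.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
By the theorems of Gabriel \cite{Gab} and of Dlab and Ringel \cite{DR75}, the representation finite species are those of Dynkin type. For a Dynkin quiver, Brenner, Butler and King \cite{BBK} showed that the preprojective algebra is almost Koszul and computed its Nakayama automorphism. In higher Auslander-Reiten theory, the role of Dynkin species is played by $d$-representation finite algebras. Their $(d+1)$-preprojective algebras are self-injective \cite{IO13}, and they are almost Koszul if the original algebra is Koszul \cite{GI}.

Let $\Lambda$ be $d$-representation finite, with indecomposable projective modules $P_x$ and injective modules $I_x$. There are a permutation $\sigma$ and integers $l_x\ge 1$ with $\tau_d^{-(l_x-1)}P_x\cong I_{\sigma x}$, and $\Lambda$ is called $l$-homogeneous if all $l_x$ equal $l$. Herschend and Iyama \cite{HIa} proved that, over a perfect field, the tensor product of $l$-homogeneous $d_i$-representation finite algebras $\Lambda_1$ and $\Lambda_2$ is $(d_1+d_2)$-representation finite. Pasquali \cite{Pas} observed that homogeneity is necessary for this, and wrote the higher almost split sequences of $\Lambda_1\otimes\Lambda_2$ as mapping cones. S\"oderberg \cite[Theorem 10.9]{Sod} then expressed the almost Koszul complexes of the Segre product $\Pi(\Lambda_1\otimes\Lambda_2)=\Pi(\Lambda_1)\seg\Pi(\Lambda_2)$ through those of the factors, assuming in addition that the $\Lambda_i$ are Koszul and acyclic. He conjectured that acyclicity is not needed for the underlying cone decomposition \cite[Conjecture 10.8]{Sod}. Tomonaga \cite{Tom} has since found a homogeneous $2$-representation finite algebra with a cycle.

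Homogeneity is the most restrictive of these assumptions. For instance, it fails for every quiver of type $A_{2n}$. It remains the standing hypothesis in recent work on these Segre products \cite{AS}. Our main result shows that only the average of the numbers $l_x$ matters. If $\Lambda$ is connected, then the $l_x$ have the same average $\ell$ over every $\sigma$-orbit, and we call $\ell$ the \emph{mean length} of $\Lambda$. Let $\eta$ be the unique function on the vertices that has sum zero on each $\sigma$-orbit and satisfies $\eta(\sigma x)-\eta(x)=l_x-\ell$. For two such algebras put $\Pi_i=\Pi(\Lambda_i)$ and $c(x,y)=\lfloor\eta_1(x)-\eta_2(y)\rfloor$. We define the \emph{shifted Segre product} $\Pi\subset\Pi_1\otimes\Pi_2$ by
\begin{equation}\label{eq:segre}
\Pi_n=\bigoplus_{x,y,x',y'} e_x(\Pi_1)_n e_{x'}\otimes e_y(\Pi_2)_{n+c(x',y')-c(x,y)}\,e_{y'}.
\end{equation}

\begin{mythm*}[Proposition~\ref{prop:frob}, Theorems~\ref{thm:tilt} and~\ref{thm:main}]
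Let $\K$ be any field and let $\Lambda_i$ be a basic non-semisimple $d_i$-representation finite algebra for $i=1,2$. Assume that both have mean length $\ell$, and put $d=d_1+d_2$.
\begin{enumerate}
\item Let $S_i$ be a simple $\Pi_i$-module. The first $d_i+2$ terms of its minimal projective resolution can be written as a mapping cone $C(\varphi_i)$ in such a way that
\[
C(\Tot(\varphi_1\seg\varphi_2))
\]
gives the first $d+2$ terms of the minimal projective resolution of the $\Pi$-module $S_1\otimes S_2$. The next syzygy is again a tensor product of two simple modules.
\item The algebra $\Pi$ is Frobenius. Its Nakayama automorphism is the restriction of $\gamma_1\otimes\gamma_2$, for suitable Nakayama automorphisms $\gamma_i$ of $\Pi_i$.
\item If $(\Lambda_1/\rad\Lambda_1)\otimes(\Lambda_2/\rad\Lambda_2)$ is semisimple, for instance if $\K$ is perfect, then
\[
T=\bigoplus_{x,y}P_x\otimes\nu_{d_2}^{-c(x,y)}P_y
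\]
is a tilting complex over $\Lambda_1\otimes\Lambda_2$. The algebra $\Gamma=\End(T)$ is $d$-representation finite of mean length $\ell$, and $\Pi(\Gamma)\cong\Pi$.
\end{enumerate}
\end{mythm*}

Here $\nu_d$ is the derived version of $\tau_d$. For homogeneous algebras we have $c=0$ and $\Gamma=\Lambda_1\otimes\Lambda_2$, so (1) is S\"oderberg's theorem with no assumption on cycles, Koszulity or the field. His conjecture is proved in Theorem~\ref{thm:cone}. In general, the new point in (1) is that the resolution of each factor is cut into a cone along a slice determined by the other factor.

The remaining hypothesis is sharp. If the mean lengths differ, then no choice of heights, in the sense of Section~\ref{sec:heights}, makes the shifted product self-injective or all the cones exact (Theorem~\ref{thm:converse}). In that case $\Lambda_1\otimes\Lambda_2$ need not be derived equivalent to any higher representation finite algebra (Example~\ref{ex:sharp}). For equal factors the hypothesis is automatic.

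\begin{mycor*}[Corollary~\ref{cor:power}]
If $\Lambda$ is a connected $d$-representation finite algebra over a perfect field, then $\Lambda^{\otimes r}$ is derived equivalent to an $rd$-representation finite algebra for every $r\geq1$.
\end{mycor*}

The closest precedent we know for non-homogeneous factors is the self-injective square product of two Dynkin quivers in \cite{HIb}. Other constructions of higher representation finite algebras from fractionally Calabi-Yau algebras are given in \cite{CIM,Xin}.

In the second part of the paper we return to species. The Nakayama automorphism of a Dynkin species was described abstractly by Grant \cite{Gra}, and an explicit formula is stated in \cite[Theorem 5.3]{Sod}. That formula overlooks the action on the division algebras, and it fails already for $\C\to\R$ (Remark~\ref{rem:B2}). Let $S$ be a non-simply laced Dynkin species over division algebras $F\subset G$. Put $k=Z(F)\cap Z(G)$, and let $E$ be the centralizer of $F$ in $G$. Then $E/k$ is a field extension of degree $2$ or $3$. Repeating each vertex with centre $E$ exactly $[E:k]$ times gives a simply laced diagram $\widetilde\Delta$.

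\begin{mythm*}[Theorem~\ref{thm:nak}]
A Nakayama automorphism of $\Pi(S)$ acts in $\star$-degree $n$ as $(-1)^n$ times the map induced by an automorphism $\theta$ of the pair $F\subset G$. If $E/k$ is separable and $\widetilde\Delta$ is of type $A$, $D_{2m+1}$ or $E_6$, then $\theta$ extends the conjugation of $E/k$. Otherwise $\theta$ is the identity.
\end{mythm*}

The paper is organized as follows. Section~\ref{sec:prel} collects the results that we use. In Section~\ref{sec:heights} we introduce heights and prove the conjecture. In Section~\ref{sec:segre} we study the shifted Segre product, and in Section~\ref{sec:complex} its almost Koszul complexes. Section~\ref{sec:nak} treats the Nakayama automorphism of a species, and Section~\ref{sec:ex} contains examples.

\section{Preliminaries}\label{sec:prel}
Throughout, $\K$ is an arbitrary field, $\otimes=\otimes_\K$, $D=\Hom_\K(-,\K)$ and $d,d_1,d_2\ge1$. Algebras are finite dimensional, and modules are finitely generated left modules. We multiply endomorphisms from left to right, so that $\End(\Lambda)=\Lambda$. Subcategories are full and closed under sums and summands. We identify isomorphic indecomposable objects.

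Let $\Lambda$ have finite global dimension and let $\cD_\Lambda$ be its bounded derived category. The Nakayama functor $\nu$ is a Serre functor, that is, $\Hom(X,Y)\cong D\Hom(Y,\nu X)$. We put $\nu_d=\nu[-d]$ and $\cU_\Lambda=\add\{\nu_d^n\Lambda\mid n\in\Z\}$. The algebra $\Lambda$ is \emph{$d$-representation finite} if $\gldim\Lambda\le d$ and $\Lambda$ has a $d$-cluster tilting module.

\begin{mydef}
A subcategory $\cU\subset\cD_\Lambda$ is \emph{$d$-periodic} if $\nu_d\cU=\cU=\cU[d]$, the set $\ind\cU$ consists of finitely many $\nu_d$-orbits, and $\Hom(\cU,\cU[j])=0$ for all $j\notin d\Z$.
\end{mydef}

\begin{myprop}[{\cite[Proposition 1.3, Theorem 1.23]{Iya}, \cite[Theorem 3.1]{IO13}}]\label{prop:RF}
Let $\gldim\Lambda\le d$. Then $\Lambda$ is $d$-representation finite if and only if $\cU_\Lambda[d]=\cU_\Lambda$. In this case $\cU_\Lambda$ is $d$-cluster tilting in $\cD_\Lambda$, hence $d$-periodic, and there are a permutation $\sigma$ and integers $l_x\ge1$ such that
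\[
\nu_d^{-(l_x-1)}P_x\cong \nu P_{\sigma x},\qquad\text{or equivalently}\qquad \nu_d^{-l_x}P_x\cong P_{\sigma x}[d].
\]
\end{myprop}

Let $\Lambda$ be basic and $d$-representation finite. Its preprojective algebra is
\[
\Pi(\Lambda)=\bigoplus_{n\ge0}\Hom(\Lambda,\nu_d^{-n}\Lambda)\cong T_\Lambda\Ext^d_\Lambda(D\Lambda,\Lambda),
\]
and $n$ is called the $\star$-degree. We identify graded $\Pi(\Lambda)$-modules with contravariant functors $M$ on $\cU_\Lambda$, by $M_n=M(\nu_d^n\Lambda)$. For $X\in\ind\cU_\Lambda$, the projective module $\Hom(-,X)$ has a simple top $S_X$, which vanishes on all indecomposables other than $X$. The Auslander-Reiten $(d+2)$-angles in $\cU_\Lambda$ give the following.

\begin{myprop}[{\cite[Theorem 3.10]{IY}, \cite[Theorem 4.12]{GI}}]\label{prop:AR}
For each $X\in\ind\cU_\Lambda$ there is a complex
\[
A(X)\colon\quad \nu_dX=A_{d+1}\to A_d\to\cdots\to A_1\to A_0=X
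\]
in $\cU_\Lambda$ with radical differentials, such that the complex of functors $\Hom(-,A(X))$ on $\cU_\Lambda$ has $H_0=S_X$, $H_{d+1}=S_{X[-d]}$ and no other homology.
\end{myprop}

By Serre duality, $\Hom(A(X),-)$ is also exact in positions $1,\dots,d$.

A graded algebra $B=\bigoplus_{j=0}^pB_j$ with $B_0$ semisimple is \emph{$(p,q)$-almost Koszul} \cite{BBK} if there is an exact sequence $0\to W\to K_q\to\dots\to K_0\to B_0\to0$ with $K_j$ projective and generated in degree $j$, and $W=B_p(K_q)_q$. If $\Lambda$ is Koszul, then $\Pi(\Lambda)$ has an internal degree $j$ besides the $\star$-degree $n$, and the \emph{total degree} is $j+(d+1)n$. If moreover $\Lambda$ is connected and $\K$ is perfect, then $\Pi(\Lambda)$ is $(p,d+1)$-almost Koszul for the total degree and some $p$, and $\Hom(-,A(X))$ is the almost Koszul complex of $S_X$ \cite[Theorem 4.21]{GI}.

For a chain map $\varphi\colon Q\to R$, the cone $C(\varphi)$ has terms $Q_{j-1}\oplus R_j$. If $Q$ and $R$ lie in positions $0,\dots,d$, then $\varphi$ is an \emph{almost quasi-isomorphism} precisely when $C(\varphi)$ is exact in positions $1,\dots,d$ \cite[Lemma 10.3]{Sod}.

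\section{Heights and Slices}\label{sec:heights}
In this section we grade $\cU_\Lambda$ by real numbers, so that $[d]$ becomes a translation even when $\Lambda$ is not homogeneous.

\begin{mydef}
A \emph{height} on a $d$-periodic subcategory $\cU$ is a function $\eta\colon\ind\cU\to\R$ such that $\eta(\nu_d^{-1}X)=\eta(X)+1$, and $\eta(X)\le\eta(Y)$ whenever $\Hom(X,Y)\ne0$. A \emph{slice} is the direct sum of all indecomposables whose height lies in a given half-open interval of length $1$.
\end{mydef}

Since $\lfloor\eta-t\rfloor$ and $\lceil\eta-t\rceil$ are again heights, every slice has the form $\Sigma_\rho=\bigoplus_{\rho(X)=0}X$ for an integer valued height $\rho$.

Let $\Lambda$ be $d$-representation finite. For $n>0$ the complex $\nu_d^n\Lambda$ lies in cohomological degrees $\ge d$, so $\Hom(\Lambda,\nu_d^n\Lambda)=0$. Hence $\st(\nu_d^{-n}P_x)=n$ defines a height on $\cU_\Lambda$. We call it the \emph{standard height}. It has $\Lambda$ as a slice.

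\begin{mylemma}\label{lem:ineq}
Let $\eta$ be a height and $X,Y\in\ind\cU$. Then $\eta(X)\le\eta(\nu X)=\eta(X[d])-1$. If $\Hom(X,Y[ad])\neq0$, then
\begin{enumerate}
\item $\eta(X)\le\eta(Y)\le\eta(\nu X)$ if $a=0$,
\item $\eta(Y)\le\eta(X)-1$ if $a>0$,
\item $\eta(Y)\ge\eta(\nu X)+1$ if $a<0$.
\end{enumerate}
In particular, let $\rho$ be an integer valued height with $\rho(X)\le 0$. Then $\Hom(X,\Sigma_\rho[j])=0$ for $j>0$. If also $\rho(\nu X)\ge0$, this holds for all $j\ne0$.
\end{mylemma}

\begin{proof}
The first assertion and (1) follow from Serre duality and $\nu X=\nu_d(X[d])$. In particular, $[d]$ increases heights. For (2), use $\Hom(X,Y[ad])\cong D\Hom(Y[(a-1)d],\nu_dX)$. In (3) we have $\eta(Y)\ge\eta(X[-ad])\ge\eta(X[d])$.
\end{proof}

Slices were introduced by Iyama and Oppermann \cite{IO11}, who related them to iterated higher APR tilting. We give a direct argument that allows cycles.

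\begin{myprop}\label{prop:slice}
Let $\cU\subset\cD_\Lambda$ be $d$-periodic, and assume that some slice generates $\cD_\Lambda$ as a thick subcategory. Then every slice $\Sigma$ of every height is a tilting complex. The algebra $\Gamma=\End(\Sigma)$ is $d$-representation finite, and $\cU$ corresponds to $\cU_\Gamma$.
\end{myprop}

\begin{proof}
By Lemma~\ref{lem:ineq}, $\Hom(\Sigma,\Sigma[j])=0$ for $j\ne0$. To prove generation, let $\rho,\rho'$ be integer valued heights such that $\Sigma_\rho$ generates.

Assume first that $\rho'\le\rho\le\rho'+1$. Write $\Sigma_\rho=U\oplus V$, where $\rho'=-1$ on $U$ and $\rho'=0$ on $V$. Then $\Sigma_{\rho'}=\nu_d^{-1}U\oplus V$ and $\Hom(V,U[j])=0$ for all $j$. The algebra $\End(\Sigma_\rho)$ is triangular and derived equivalent to $\Lambda$, so $\End(V)$ has finite global dimension. Thus $\thick V$ is an admissible subcategory in the sense of \cite{BK}, with right orthogonal $\thick U$. By Serre duality its left orthogonal is $\nu^{-1}\thick U$. Therefore $V$ and $\nu_d^{-1}U$ generate.

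In general, $\rho-\rho'$ is constant on $\nu_d$-orbits and so is bounded. Adding a constant to $\rho'$ changes its slice by a power of $\nu_d$, so we may assume $\rho'\le\rho$. The heights $\max(\rho',\rho-m)$, for $m=0,1,2,\dots$, lead from $\rho$ to $\rho'$ by steps of the kind just treated. Hence every slice is tilting.

The algebra $\Gamma$ has finite global dimension, which is the largest $j$ with $\Ext^j_\Gamma(D\Gamma,\Gamma)\ne0$. This group is $\Hom(\nu_d\Sigma,\Sigma[j-d])$, and it vanishes for $j>d$ by Lemma~\ref{lem:ineq}. Finally, $\cU_\Gamma$ corresponds to $\add\{\nu_d^n\Sigma\}=\cU$, which is stable under $[d]$. Now apply Proposition~\ref{prop:RF}.
\end{proof}

\begin{mydef}
A $d$-representation finite algebra has \emph{mean length} $\ell$ if the average of the $l_x$ over each $\sigma$-orbit is $\ell$.
\end{mydef}

Choose $N\geq 1$ with $\sigma^N=1$. For $X$ in the $\nu_d$-orbit of $P_x$ we have
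\begin{equation}\label{eq:L}
X[Nd]\cong\nu_d^{-L_X}X,\qquad L_X=\sum_{j=0}^{N-1}l_{\sigma^jx}.
\end{equation}
Thus $\Lambda$ has mean length $\ell$ if and only if $L_X=N\ell$ for all $X$. If $\ell=1$, then $\Lambda$ is self-injective and hence semisimple. The first statement below is part of the twisted Calabi-Yau property in \cite[Theorem 1.1]{HIa}.

\begin{mylemma}\label{lem:bal}
A connected $d$-representation finite algebra has a mean length. If $\Lambda$ has mean length $\ell$, then
\[
\bal(X)=\frac1N\sum_{j=0}^{N-1}\bigl(\st(X[jd])-j\ell\bigr)
\]
is a height on $\cU_\Lambda$, and $\bal(X[d])=\bal(X)+\ell$. We call it the \emph{balanced height}.
\end{mylemma}

\begin{proof}
If $\Hom(X,Y)\ne0$, then applying $[jNd]$ gives $\st(X)+jL_X\le\st(Y)+jL_Y$ for all $j\in\Z$. Hence $L_X=L_Y$, which proves the first statement. The function $\bal$ is an average of heights, so it is a height. By \eqref{eq:L}, the summand in its definition is $N$-periodic in $j$, which gives the last formula.
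\end{proof}

Put $\eta(x)=\bal(P_x)$. Proposition~\ref{prop:RF} gives $\eta(\sigma x)-\eta(x)=l_x-\ell$. Substituting $\st(P_x[jd])=\eta(x)+j\ell-\eta(\sigma^{-j}x)$ into the definition shows that $\eta$ has sum zero on each $\sigma$-orbit. So this is the function from the introduction.

The next proof adapts that of \cite[Theorem 2.4]{Pas} to the derived category and to arbitrary slices.

\begin{mythm}\label{thm:cone}
Let $\Lambda$ be $d$-representation finite, let $X\in\ind\cU_\Lambda$, and let $\eta$ be a height. Every indecomposable summand of a term of $A(X)$ has height in $[\eta(X)-1,\eta(X)]$. If $\Sigma$ is a slice containing $X$, then $A(X)=C(\varphi)$ for a chain map $\varphi\colon Q\to R$, where $R$ has terms in $\add\Sigma$, $Q$ has terms in $\add\nu_d\Sigma$, and both lie in positions $0,\dots,d$. In particular, \cite[Conjecture 10.8]{Sod} holds.
\end{mythm}

\begin{proof}
Let $Z$ be an indecomposable summand of $A_j$, where $1\le j\le d$. If the component $Z\to A_{j-1}$ were zero, then by exactness the inclusion $Z\to A_j$ would factor through the radical map $A_{j+1}\to A_j$. This is impossible. Dually, the component $A_{j+1}\to Z$ is non-zero. Induction from both ends gives $\eta(\nu_dX)\le\eta(Z)\le\eta(X)$.

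Apply this to an integer valued height $\rho$ with $\Sigma=\Sigma_\rho$. All terms of $A(X)$ lie in $\add(\nu_d\Sigma\oplus\Sigma)$. Since $\Hom(\Sigma,\nu_d\Sigma)=0$, the summands in $\add\Sigma$ form a subcomplex $R$, and the quotient is the shift of a complex $Q$ in $\add\nu_d\Sigma$. The remaining components of the differential form $\varphi$. The positions are as stated because $A_0\in\add\Sigma$ and $A_{d+1}\in\add\nu_d\Sigma$.

For $\Sigma=\Lambda$, the chain map $\Hom(-,\varphi)$ goes from projective modules generated in $\star$-degree $1$ to projective modules generated in $\star$-degree $0$. It is an almost quasi-isomorphism with cone $\Hom(-,A(X))$, which is the assertion of the conjecture.
\end{proof}

\section{Properties of the Shifted Segre Product}\label{sec:segre}
In this section and the next, $\Lambda_i$ is basic and $d_i$-representation finite for $i=1,2$. We put $d=d_1+d_2$, $\cU_i=\cU_{\Lambda_i}$ and $\Pi_i=\Pi(\Lambda_i)$, and we fix a height $\eta_i$ on $\cU_i$.

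\begin{mydef}
The \emph{window} $\cW$ is the category whose objects are the pairs $(X,Y)\in\ind\cU_1\times\ind\cU_2$ with
\[
0\le\eta_1(X)-\eta_2(Y)<1.
\]
The morphisms from $(X,Y)$ to $(X',Y')$ are $\Hom(X,X')\otimes\Hom(Y,Y')$. The window is \emph{stable} if it is invariant under the bijection $(X,Y)\mapsto(X[d_1],Y[d_2])$.
\end{mydef}

For fixed $X$, the objects $Y$ with $(X,Y)\in\cW$ form a slice $\Sigma(X)$ of $\cU_2$. In the same way, $Y$ determines a slice $\Sigma(Y)$ of $\cU_1$.

The automorphism $(\nu_{d_1},\nu_{d_2})$ acts freely on $\cW$. Its finitely many orbits are represented by the pairs $(P_x,\nu_{d_2}^{-c(x,y)}P_y)$, where $c(x,y)=\lfloor\eta_1(P_x)-\eta_2(P_y)\rfloor$. The orbit algebra is therefore the algebra $\Pi$ in \eqref{eq:segre}, which we call the \emph{shifted Segre product}. Graded $\Pi$-modules are contravariant functors on $\cW$. For graded $\Pi_i$-modules $M_i$ we put
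\[
(M_1\seg M_2)(X,Y)=M_1(X)\otimes M_2(Y).
\]
For the standard heights we have $c=0$, and these are the ordinary Segre products of algebras and modules used in \cite{Sod}.

\begin{mylemma}\label{lem:stable}
There are heights with a stable window if and only if $\Lambda_1$ and $\Lambda_2$ have a common mean length, and then the balanced heights have a stable window. The standard heights have a stable window if and only if $\Lambda_1$ and $\Lambda_2$ are $l$-homogeneous for a common $l$.
\end{mylemma}

\begin{proof}
Use the same $N$ for both algebras. If $\cW$ is stable and $(X,Y)\in\cW$, then \eqref{eq:L} gives $|L_X-L_Y|<1$, so $L_X=L_Y$. Every pair of orbits meets $\cW$, so there is a common mean length. The converse follows from Lemma~\ref{lem:bal}. The last statement follows from $\st(P_{\sigma x}[d_i])=l_x$.
\end{proof}

A linear form $\lambda$ on an algebra is a \emph{Frobenius form} if $(u,v)\mapsto\lambda(uv)$ is non-degenerate. Its Nakayama automorphism $\gamma$ is defined by $\lambda(uv)=\lambda(v\gamma(u))$. Whether $\lambda$ is a Frobenius form depends only on its restriction to the socle. The algebra $\Pi_i$ is basic and self-injective, and its socle lies in the homogeneous components $\Hom(P_x,\nu P_x)$. So it has a Frobenius form $\lambda_i$ supported on these components. Let $\gamma_i$ be its Nakayama automorphism. The following extends \cite[Proposition 10.11]{Sod}.

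\begin{myprop}\label{prop:frob}
If $\cW$ is stable, then $\Pi$ is a Frobenius algebra, and $\gamma_1\otimes\gamma_2$ restricts to a Nakayama automorphism of $\Pi$.
\end{myprop}

\begin{proof}
Grade the algebra $\Pi_1\otimes\Pi_2$ by giving $e_x(\Pi_1)_me_{x'}\otimes e_y(\Pi_2)_ne_{y'}$ the degree $n-m-c(x',y')+c(x,y)$. Its degree zero part is $\Pi$. The form $\lambda_1\otimes\lambda_2$ is supported on the components with $\nu_{d_1}^{-m}P_{x'}=\nu P_x$ and $\nu_{d_2}^{-n}P_{y'}=\nu P_y$. By stability, $(\nu P_x,\nu\nu_{d_2}^{-c(x,y)}P_y)\in\cW$, and this says that such a component has degree zero. Hence the form pairs degree $j$ non-degenerately with degree $-j$. It follows that it restricts to a Frobenius form on $\Pi$, and that $\gamma_1\otimes\gamma_2$ preserves degrees.
\end{proof}

\begin{mythm}\label{thm:tilt}
Assume that $\cW$ is stable and that $(\Lambda_1/\rad\Lambda_1)\otimes(\Lambda_2/\rad\Lambda_2)$ is semisimple. Then $T=\bigoplus_{x,y}P_x\otimes\nu_{d_2}^{-c(x,y)}P_y$ is a tilting complex over $\Lambda=\Lambda_1\otimes\Lambda_2$. The algebra $\Gamma=\End(T)$ is $d$-representation finite, it has the same mean length as $\Lambda_1$ and $\Lambda_2$, and $\Pi(\Gamma)\cong\Pi$.
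\end{mythm}

\begin{proof}
Every simple $\Lambda$-module is a summand of a tensor product of simple modules, so $\Lambda$ has finite global dimension. There is a natural isomorphism $\nu_d(X\otimes Y)\cong\nu_{d_1}X\otimes\nu_{d_2}Y$. Hence
\[
\cV=\add\{X\otimes Y\mid(X,Y)\in\cW\}
\]
is invariant under $\nu_d$ and $[d]$, and it has finitely many $\nu_d$-orbits. For two objects of $\cW$, the K\"unneth formula gives
\[
\Hom(X\otimes Y,(X'\otimes Y')[j])=\bigoplus_{ad_1+bd_2=j}\Hom(X,X'[ad_1])\otimes\Hom(Y,Y'[bd_2]).
\]

We claim that the summands with $a\ne b$ vanish. By stability we may shift $(X',Y')$ and assume $\min(a,b)=0$. If $a>0$ and the summand is non-zero, then Lemma~\ref{lem:ineq} gives $\eta_1(X')\le\eta_1(X)-1$ and $\eta_2(Y')\ge\eta_2(Y)$. So $\eta_1(X')-\eta_2(Y')<0$, which is a contradiction. If $b>0$, we get $\eta_1(X')-\eta_2(Y')\ge1$ in the same way. This proves the claim.

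It follows that $\cV$ is $d$-periodic, and that the morphisms from $X\otimes Y$ to $X'\otimes Y'$ are exactly those of $\cW$. We therefore get a well-defined height on $\cV$ by assigning $\st(X)$ to each indecomposable summand of $X\otimes Y$. Its slice at $0$ has the same additive closure as $T$. We can write $T=\bigoplus_xP_x\otimes\Sigma(P_x)$, and $\Sigma(P_x)$ generates $\cD_{\Lambda_2}$ by Proposition~\ref{prop:slice}. Thus $\thick T$ contains every $P_x\otimes\Lambda_2$, so $T$ generates $\cD_\Lambda$. By Proposition~\ref{prop:slice} applied to $\cV$, the complex $T$ is tilting and $\Gamma$ is $d$-representation finite. Moreover, $\Pi(\Gamma)=\bigoplus_n\Hom(T,\nu_d^{-n}T)$ is the orbit algebra of $\cW$.

Finally, let $\ell$ be the common mean length. The functor $\nu_d^{N\ell}[Nd]$ fixes each $X\otimes Y$, so some power of it fixes every indecomposable object of $\cV$. By \eqref{eq:L}, $\Gamma$ has mean length $\ell$.
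\end{proof}

\begin{mycor}\label{cor:power}
Let $\K$ be perfect and let $\Lambda_i$ be $d_i$-representation finite of mean length $\ell$ for $1\le i\le r$. Then $\Lambda_1\otimes\dots\otimes\Lambda_r$ is derived equivalent to a $(d_1+\dots+d_r)$-representation finite algebra. This applies to all tensor powers of a connected $d$-representation finite algebra.
\end{mycor}

\begin{proof}
Tensoring with an algebra preserves derived equivalence. So we can apply Theorem~\ref{thm:tilt} repeatedly with the balanced heights, replacing $\Gamma$ by its basic algebra at each step.
\end{proof}

\section{Almost Koszul Complex for the Shifted Segre Product}\label{sec:complex}
Fix $(X,Y)\in\cW$. Use Theorem~\ref{thm:cone} to write
\[
A(X)=C(\varphi_1\colon Q_1\to R_1)\ \text{ for the slice }\Sigma(Y),\qquad A(Y)=C(\varphi_2\colon Q_2\to R_2)\ \text{ for the slice }\Sigma(X).
\]
Here $Q_i$ and $R_i$ denote complexes, which we also regard as complexes of graded projective $\Pi_i$-modules. Any such presentations may be chosen. We define
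\[
K(X,Y)=C\bigl(\Tot(\varphi_1\seg\varphi_2)\colon\Tot(Q_1\seg Q_2)\to\Tot(R_1\seg R_2)\bigr).
\]

\begin{mythm}\label{thm:main}
The complex $K(X,Y)$ consists of graded projective $\Pi$-modules in positions $0,\dots,d+1$ and has radical differentials. It has $H_0=S_X\seg S_Y$, and $H_j=0$ for $1\le j\le\min(d_1,d_2)$. If $\cW$ is stable, then
\[
H_j=0\quad\text{for }1\le j\le d,\qquad H_{d+1}=S_{X[-d_1]}\seg S_{Y[-d_2]}.
\]
If in addition the $\Lambda_i$ are not semisimple, then $K(X,Y)$ gives the first $d+2$ terms of the minimal projective resolution of $S_X\seg S_Y$.
\end{mythm}

\begin{proof}
Put $s=\eta_1(X)$ and $u=\eta_2(Y)$, so that $s-1<u\le s$. By Theorem~\ref{thm:cone}, the heights of the indecomposable summands lie in the following intervals:
\begin{equation}\label{eq:int}
R_1\colon[u,s],\qquad R_2\colon(s-1,u],\qquad Q_1\colon[s-1,u),\qquad Q_2\colon[u-1,s-1].
\end{equation}
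So a summand of $R_1$ and a summand of $R_2$ form an object of $\cW$, and the same holds for $Q_1$ and $Q_2$. Hence all terms are projective. The components of the differential are tensors with at least one radical factor, and such tensors span a nilpotent ideal of $\Pi$.

We now evaluate at $(X',Y')\in\cW$. A bar denotes the result of applying $\Hom(X',-)$ in the first factor or $\Hom(Y',-)$ in the second. The value of $K(X,Y)$ is the complex of vector spaces $\overline K=C(\overline\varphi_1\otimes\overline\varphi_2)$. We compute its homology from Proposition~\ref{prop:AR} and the K\"unneth formula.

\textbf{Case 1:} $X'\notin\{X,X[-d_1]\}$ and $Y'\notin\{Y,Y[-d_2]\}$. Both $\overline\varphi_i$ are quasi-isomorphisms, so $\overline K$ is acyclic.

\textbf{Case 2:} $X'=X$ or $Y'=Y$. The window condition gives $\eta_1(X')\ge u$ and $\eta_2(Y')>s-1$. By \eqref{eq:int}, $\overline Q_1=0$ and $\overline Q_2=0$. Thus $\overline K=\overline{A(X)}\otimes\overline{A(Y)}$, and neither factor has a term in its top position $d_i+1$. The only homology is $S_X(X')\otimes S_Y(Y')$, in position $0$.

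\textbf{Case 3:} $X'=X[-d_1]$. Then $\eta_1(\nu X')=s-1<u$, so $\overline R_1=0$ by Lemma~\ref{lem:ineq}(1). Hence $\overline K=\overline{A(X)}\otimes\overline Q_2$, and
\begin{equation}\label{eq:case3}
H_{d_1+1+j}(\overline K)=S_{X'}(X')\otimes H_j(\overline Q_2)\qquad\text{for all }j\in\Z.
\end{equation}
In particular, there is no homology in positions $\le d_1$. Suppose that $\cW$ is stable. Then $(X,Y'[d_2])\in\cW$, so $\eta_2(\nu Y')\le s-1$, and therefore $\overline R_2=0$. So $\overline Q_2$ is a shift of $\overline{A(Y)}$, and its only homology is $S_{Y[-d_2]}(Y')$, in position $d_2$. This gives the asserted homology in position $d+1$.

\textbf{Case 4:} $Y'=Y[-d_2]$. Now $\eta_2(\nu Y')=u-1\le s-1$, so $\overline R_2=0$, and \eqref{eq:case3} holds with the factors exchanged. If $\cW$ is stable, then $(X'[d_1],Y)\in\cW$ gives $\eta_1(\nu X')<u$. So $\overline R_1=0$, and we conclude as in Case 3.

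It remains to check minimality at the last term, which is the projective module at $(\nu_{d_1}X,\nu_{d_2}Y)$. If the $\Lambda_i$ are not semisimple, then their mean length is greater than $1$, so $X[-d_1]\ne\nu_{d_1}X$. Hence $H_{d+1}$ lies in the radical of this term.
\end{proof}

Stability is also necessary.

\begin{mythm}\label{thm:converse}
For any heights $\eta_1$ and $\eta_2$, the following are equivalent.
\begin{enumerate}
\item The window $\cW$ is stable.
\item The algebra $\Pi$ is self-injective.
\item For every $(X,Y)\in\cW$, the complex $K(X,Y)$ is exact in positions $1,\dots,d$.
\end{enumerate}
These conditions hold for some heights if and only if $\Lambda_1$ and $\Lambda_2$ have a common mean length.
\end{mythm}

\begin{proof}
By Proposition~\ref{prop:frob}, Theorem~\ref{thm:main} and Lemma~\ref{lem:stable}, it suffices to show that (2) and (3) fail when $\cW$ is not stable. Since $\cW$ has finitely many orbits, there is then $(X',Y')\in\cW$ with $(\nu X',\nu Y')\notin\cW$.

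If $\eta_2(\nu Y')>\eta_1(\nu X')$, put $\rho=\lceil\eta_2-\eta_1(\nu X')\rceil$. Since $\eta_2(Y')\le\eta_1(X')\le\eta_1(\nu X')$, we get
\begin{equation}\label{eq:rho}
\Sigma_\rho=\Sigma(\nu X'),\qquad\rho(Y')\le0<\rho(\nu Y').
\end{equation}
Otherwise $\eta_1(\nu X')\ge\eta_2(\nu Y')+1$, and $\rho=\lfloor\eta_1-\eta_2(\nu Y')\rfloor$ satisfies \eqref{eq:rho} with the factors exchanged. The arguments in the two cases are the same, so we assume \eqref{eq:rho}.

\textbf{Failure of (3).} Put $X=X'[d_1]$, so that $\Sigma(X)=\Sigma_{\rho-1}$. By Lemma~\ref{lem:ineq}, $\Hom(Y',\Sigma(X)[j])=0$ for $j\neq0$. As $\Sigma(X)$ generates, $\Hom(Y',\Sigma(X))\ne0$. By Nakayama's lemma, there are an indecomposable summand $Y$ of $\Sigma(X)$ and a map $Y'\to Y$ that does not factor through a radical map from $\add\Sigma(X)$ to $Y$. For the complex $K(X,Y)$ evaluated at $(X',Y')$, this gives $H_0(\overline R_2)\ne0$. Since $Y'\neq Y$, the map $H_0(\overline Q_2)\to H_0(\overline R_2)$ is onto. So $H_0(\overline Q_2)\ne0$, and \eqref{eq:case3} gives homology in position $d_1+1\le d$.

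\textbf{Failure of (2).} Suppose that $\Pi$ is self-injective. Then the projective covariant functor $\Phi=\Hom(X',-)\otimes\Hom(Y',-)$ on $\cW$ is injective. Let $\mathcal I$ be the ideal of $\cW$ spanned by the morphisms $f\otimes g$ with $f$ radical. The largest subfunctor of $\Phi$ annihilated by $\mathcal I$ is injective over $\cW/\mathcal I$.

The category $\cW/\mathcal I$ splits according to the first coordinate. Its part at $\nu X'$ is the algebra $\Delta\otimes\End(\Sigma_\rho)$, where $\Delta=\End(\nu X')/\rad$. On this part the subfunctor is $L\otimes M$, where $M=\Hom(Y',\Sigma_\rho)$ and $L\neq0$ is the socle of $\Hom(X',\nu X')$ over $\End(\nu X')$. Indeed, $L$ is the annihilator of $\rad\End(\nu X')$, and by Serre duality it is killed by every radical map starting at $\nu X'$.

Restricting to $\End(\Sigma_\rho)$, we see that $M$ is injective. So $\Hom(\Sigma_\rho,\nu Y')\cong DM$ is projective. By Lemma~\ref{lem:ineq} and Serre duality, $\Hom(\Sigma_\rho,\nu Y'[j])=0$ for $j\ne0$. Since $\Sigma_\rho$ is tilting, $\nu Y'\in\add\Sigma_\rho$. This contradicts \eqref{eq:rho}.
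\end{proof}

In the Koszul case, the mean length also determines the almost Koszul parameters. The determinant argument below goes back to Wilson \cite{Wil}.

\begin{myprop}\label{prop:p}
Let $\K$ be perfect and let $\Lambda$ be a Koszul $d$-representation finite algebra of mean length $\ell>1$. Then $\Pi(\Lambda)$ is $((d+1)(\ell-1),d+1)$-almost Koszul.
\end{myprop}

\begin{proof}
We may assume that $\Lambda$ is basic and connected, so that $\Pi(\Lambda)$ is $(p,d+1)$-almost Koszul for some $p$. By Proposition~\ref{prop:AR}, the module $W$ in the definition is the socle of the last term. So the socle of $\Pi(\Lambda)$ lies in total degree $p$.

We work with graded $\Lambda$-modules and write $\langle a\rangle$ for the shift that moves degree $0$ to degree $a$. We have $\nu_d^{-(l_x-1)}P_x\cong\nu P_{\sigma x}\langle a_x\rangle$ for some $a_x$. This module is the part of $\Pi(\Lambda)e_x$ of highest $\star$-degree, so it contains the socle. Hence $p=a_x+(d+1)(l_x-1)$. Summing along the $\sigma$-orbit gives
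\[
\nu_d^{-N\ell}P_x\cong P_x[Nd]\langle Na\rangle\quad\text{for all }x,\qquad\text{where }a=p-(d+1)(\ell-1).
\]
The graded Grothendieck group is free over $\Z[q^{\pm1}]$ on the simple modules. The matrix of the classes $[P_x]$ is invertible, has entries in $\Z[q]$, and is the identity at $q=0$. So its determinant is $1$. The same holds for the classes $[\nu P_x]$, with $q^{-1}$ in place of $q$. Thus $\nu$ has determinant $1$, which forces $a=0$.
\end{proof}

For the standard heights we obtain the following form of \cite[Theorem 10.9 and Corollary 10.10]{Sod}.

\begin{mycor}\label{cor:hom}
Let $\Lambda_1$ and $\Lambda_2$ be non-semisimple. For simple $\Pi_i$-modules $S_i$ in $\star$-degree $0$, let $\varphi_i$ be as in Theorem~\ref{thm:cone} for the slice $\Lambda_i$. The complexes $C(\Tot(\varphi_1\seg\varphi_2))$ over the ordinary Segre product are all exact in positions $1,\dots,d$ if and only if $\Lambda_1$ and $\Lambda_2$ are $l$-homogeneous for a common $l$. In that case they begin the minimal projective resolutions of the modules $S_1\otimes S_2$.

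If moreover $\K$ is perfect and the $\Lambda_i$ are Koszul, then these are the almost Koszul complexes of $\Pi(\Lambda_1\otimes\Lambda_2)$, and this algebra is $((d+1)(l-1),d+1)$-almost Koszul.
\end{mycor}

\begin{proof}
The first part follows from Lemma~\ref{lem:stable} and Theorems~\ref{thm:main} and~\ref{thm:converse}. In Theorem~\ref{thm:tilt} we now have $\Gamma=\Lambda_1\otimes\Lambda_2$, which is Koszul if the factors are \cite[Lemma 8.1]{Sod}. The second part follows from Proposition~\ref{prop:p} and the uniqueness of minimal resolutions.
\end{proof}

\section{Nakayama Automorphism}\label{sec:nak}
Let $S=(D_i,M_\alpha)$ be a connected $\K$-species of Dynkin type over a quiver $Q$. Let $\Lambda=T(S)$ be its tensor algebra, and put $\Pi=\Pi(\Lambda)$. By \cite{DR75} we may assume that there are division algebras $F\subset G$ such that each $D_i$ is $F$ or $G$, and $M_\alpha$ is the larger of the two algebras at the ends of $\alpha$. Put $r=[G:F]$.

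If $r=1$, then $\Pi=F\otimes\Pi(\K Q)$ and $F$ is a symmetric algebra, so the Nakayama automorphism is given by \cite[Corollary 4.7]{BBK}. We will use the following case of that result. If a Dynkin quiver is invariant under its Nakayama permutation $\sigma$, then a Nakayama automorphism is
\begin{equation}\label{eq:BBK}
e_i\mapsto e_{\sigma i},\qquad\alpha\mapsto\sigma(\alpha),\qquad\alpha^*\mapsto-\sigma(\alpha)^*.
\end{equation}

From now on $r\in\{2,3\}$. Put $k=Z(F)\cap Z(G)$ and let $E=C_G(F)$ be the centralizer of $F$. The duals over $\K$ and over $k$ are naturally isomorphic, so we may take $k$ as the ground field.

\begin{mylemma}\label{lem:form}
The algebra $E$ is a field of degree $r$ over $k$, and one of the following holds:
\begin{enumerate}
\item $Z(F)=k$, $Z(G)=E$ and $G=F\otimes_kE$;
\item $Z(G)=k$, $Z(F)=E$ and $F=C_G(E)$.
\end{enumerate}
Let $\Lambda^0$ be the tensor algebra of the species over $Q$ that has $Z(D_i)$ at the vertex $i$ and the larger of the two fields on each arrow. Then $\Lambda\cong e(B\otimes_k\Lambda^0)e$ for a central simple $k$-algebra $B$ and a full idempotent $e$.
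\end{mylemma}

\begin{proof}
Since $r$ is prime, the division algebra $FZ(G)$ is $G$ or $F$. If it is $G$, then $Z(F)\subset Z(G)$. The surjection $F\otimes_{Z(F)}Z(G)\to G$ has a simple source, so it is bijective. This is (1), and $\Lambda=F\otimes_k\Lambda^0$.

Otherwise $Z(G)\subset F$, so $Z(G)=k$. The double centralizer theorem gives $[E:k]=r$ and $F=C_G(E)$. A division algebra of prime dimension is commutative, so $E=Z(F)$. This is (2). Now $G$ is a simple $G\otimes_kE$-module with endomorphism ring $F$. So there is a full idempotent $f\in G\otimes_kE$ with $f(G\otimes_kE)f\cong F$ and $(G\otimes_kE)f\cong{}_GG_F$. For the other direction of the multiple edge, use the right-handed version of this statement. Take $B=G$, and let $e$ be $1$ at the vertices with $D_i=G$ and $f$ at the others.
\end{proof}

Let $\widetilde\Delta$ be the diagram obtained by replacing each vertex with centre $E$ by $r$ copies. In types $B_n$ and $C_n$, it is $A_{2n-1}$ if $n-1$ vertices have centre $E$, and $D_{n+1}$ if one vertex does. In types $F_4$ and $G_2$ it is $E_6$ and $D_4$, respectively. The Nakayama permutation of $\widetilde\Delta$ is non-trivial exactly for $A_{2n-1}$, $D_{2m+1}$ and $E_6$, and then it exchanges the two copies.

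We call $S$ \emph{twisted} if this permutation is non-trivial and $E/k$ is separable. In that case let $\theta$ be any $k$-automorphism of $G$ that preserves $F$ and is non-trivial on $E$. It exists: this is clear in case (1), and it follows from the Skolem-Noether theorem in case (2). If $S$ is not twisted, let $\theta=\mathrm{id}$. Acting on all $D_i$ and $M_\alpha$, the map $\theta$ gives an automorphism of $\Lambda$.

Every automorphism $\psi$ of $\Lambda$ acts on $\Ext^1_\Lambda(D\Lambda,\Lambda)$ by transport of structure, and so it extends to an automorphism $\Pi(\psi)$ of $\Pi$. To make this explicit, put $\Lambda_0=\prod D_i$ and $M=\bigoplus M_\alpha$, and choose a symmetrizing $k$-linear form $t$ on $\Lambda_0$. It identifies both one-sided duals of $M$ with $M^*=\Hom_k(M,k)$. Dualizing the standard bimodule resolution of $\Lambda$ gives the presentation of Dlab and Ringel \cite{DR80},
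\begin{equation}\label{eq:DR}
\Pi\cong T_{\Lambda_0}(M\oplus M^*)\Big/\Big\langle\sum_{\alpha\in Q_1}(c_\alpha-c_{\alpha^*})\Big\rangle,
\end{equation}
where $c_\alpha$ and $c_{\alpha^*}$ are the Casimir elements. This isomorphism is natural in $(\Lambda_0,M,t)$. So if $\psi$ preserves these data, then $\Pi(\psi)$ acts on $M^*$ by $f\mapsto f\circ\psi^{-1}$. In the twisted case, the reduced traces over $k$ give a $\theta$-invariant $t$. Let $\varepsilon$ be the automorphism of $\Pi$ that is $(-1)^n$ in $\star$-degree $n$.

\begin{mythm}\label{thm:nak}
The map $\gamma=\varepsilon\circ\Pi(\theta)$ is a Nakayama automorphism of $\Pi$. In the presentation \eqref{eq:DR} with a $\theta$-invariant $t$, it acts as $\theta$ on $\Lambda_0$ and $M$, and as $f\mapsto-f\circ\theta^{-1}$ on $M^*$.
\end{mythm}

We need one more lemma.

\begin{mylemma}\label{lem:inner}
An automorphism $\psi$ of $\Lambda$ that is trivial on the centre of $\Lambda/\rad\Lambda$ is inner.
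\end{mylemma}

\begin{proof}
After composing with an inner automorphism, $\psi$ fixes each $e_i$. Since $Q$ is a tree, it then preserves each $D_i$ and each $M_\alpha$. By the Skolem-Noether theorem we may assume that it is trivial on each $D_i$. It then acts on each $M_\alpha$ as a bimodule automorphism.

Root the tree at the end of the multiple edge that has centre $k$. For every edge, the bimodule automorphisms are the multiplications by $Z(D_j)^\times$, where $j$ is the end further from the root. For the multiple edge this holds because $C_G(F)=E$. Moving away from the root, we can therefore choose elements $z_j\in Z(D_j)^\times$ one at a time so that $\psi$ is conjugation by $\sum_jz_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nak}]
Let $\Lambda'$ be a hereditary representation finite algebra with an automorphism $\psi$. Call $(\Lambda',\psi)$ \emph{good} if the bimodule $D\Pi(\Lambda')$ is isomorphic to $\Pi(\Lambda')$ twisted on the right by $\varepsilon\circ\Pi(\psi)$. We must show that $(\Lambda,\theta)$ is good. If $\psi$ is conjugation by a unit, then so is $\Pi(\psi)$. Hence goodness depends only on the outer class of $\psi$.

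\textbf{Step 1: reduction to $\Lambda^0$.} Let $\theta^0$ be the automorphism of $\Lambda^0$ given by $\theta|_E$, and suppose that $(\Lambda^0,\theta^0)$ is good. We have $\Pi(B\otimes_k\Lambda^0)=B\otimes_k\Pi(\Lambda^0)$, and $B$ is symmetric. So $(B\otimes_k\Lambda^0,1\otimes\theta^0)$ is good.

The idempotent $e$ and its image under $1\otimes\theta^0$ both define the basic projective generator, so they are conjugate. After an inner modification, the automorphism therefore fixes $e$ and restricts to an automorphism $\psi$ of $\Lambda$. The formation of $\Pi$, $D\Pi$ and $\Pi(\psi)$ commutes with passing to the corner at a full idempotent, so $(\Lambda,\psi)$ is good. On the centre of $\Lambda/\rad\Lambda$, which is $\Lambda^0/\rad\Lambda^0$, both $\psi$ and $\theta$ act as $\theta^0$. By Lemma~\ref{lem:inner}, $(\Lambda,\theta)$ is good. So we may assume $\Lambda=\Lambda^0$.

\textbf{Step 2: $E/k$ is separable.} By the Noether-Deuring theorem, goodness can be checked over an algebraic closure $\bar k$. The algebra $\bar k\otimes_k\Lambda$ is the path algebra of an orientation of $\widetilde\Delta$, and $\theta$ permutes its vertices and arrows by the Nakayama permutation. Taking traces for $t$, we see that $\varepsilon\circ\Pi(\theta)$ becomes the automorphism \eqref{eq:BBK}.

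\textbf{Step 3: $E/k$ is inseparable.} Now $\operatorname{char}k=r$ and $E=k[x]/(x^r-a)$. We deform $E$ to the $k[z]$-algebra
\[
E_z=k[z][x]/(x^r-zx-a),
\]
with the symmetrizing form given by the coefficient of $x^{r-1}$. Replacing $k$ and $E$ by $k[z]$ and $E_z$ in \eqref{eq:DR} defines a $k[z]$-algebra $\Pi_z$, whose formation commutes with base change. Its fibre at $z=0$ is $\Pi$. Over $k(z)$, the polynomial $x^r-zx-a$ is irreducible and separable. So the generic fibre belongs to a species of the same Dynkin type, to which Step 2 applies.

If that species is twisted, then $r=2$ and we put $\theta_z(x)=x+z$. Otherwise we put $\theta_z=\mathrm{id}$. In both cases $\theta_z$ preserves the form and is the identity modulo $z$. It defines an automorphism $\gamma_z=\varepsilon\circ\Pi(\theta_z)$ of $\Pi_z$ that reduces to $\varepsilon$.

Let $h$ be the Coxeter number. In both fibres, the socle is the component of path length $h-2$ \cite[Proposition 6.8]{Sod}. Let $V$ be the quotient of this component of $\Pi_z$ by the $k[z]$-span of the elements $uv-v\gamma_z(u)$, where $u$ and $v$ are homogeneous with lengths adding up to $h-2$. By Step 2, the generic fibre has a Frobenius form with Nakayama automorphism $\gamma_z$. This form does not vanish on the socle, so $V\otimes_{k[z]}k(z)\ne0$. Since $V$ is finitely generated, $V/zV\ne0$. Thus $\Pi$ has a non-zero linear form $\lambda$, supported in length $h-2$, with $\lambda(uv)=\lambda(v\varepsilon(u))$.

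It remains to show that $\lambda$ is non-degenerate. By the last identity, $I=\{u\mid\lambda(u\Pi)=0\}$ is a two-sided ideal. Suppose that $e_iI\ne0$. Then $I$ contains the simple socle of $e_i\Pi$, which is all of $e_i\Pi$ in length $h-2$. So $\lambda(e_i\Pi)=0$, that is, $e_i\in I$. For each neighbour $j$ of $i$ we get $0\ne e_j\Pi e_i\subset e_jI$. Since $Q$ is connected, it follows that $I=\Pi$, contradicting $\lambda\neq0$. Hence $I=0$.
\end{proof}

\begin{myrem}\label{rem:B2}
The conjugation cannot be omitted. Consider $\C\to\R$, and let $e$ be the vertex with $\C$. The socle of $\Pi e$ is the quotient of $\C\otimes_\R\C$ by its central summand, so its elements satisfy $iv=-vi$. The identity $\lambda(iv)=\lambda(v\gamma(i))$ then forces $\gamma(i)\equiv-i$ modulo the radical. The formula in \cite[Theorem 5.3]{Sod} fixes the elements $1$ and $i$ of $M_\alpha=\C$, which would give $\gamma(i)\equiv i$.
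\end{myrem}

\section{Computations and Examples}\label{sec:ex}

\begin{myex}
Let $\Lambda_1=\Lambda_2=\K A_2$, which has orbit lengths $2$ and $1$ and mean length $3/2$. The indecomposable objects of $\cD_{\Lambda_i}$ are $X_j$ for $j\in\Z$, with $\Lambda_i=X_0\oplus X_1$, $\nu_1X_j=X_{j-2}$ and $X_j[1]=X_{j+3}$. We have $\Hom(X_i,X_j)\ne0$ exactly when $j-i\in\{0,1\}$. The balanced height is $\bal(X_j)=j/2-1/4$, so $\cW$ consists of the pairs $(X_i,X_j)$ with $i-j\in\{0,1\}$. The summands of $T$ are
\[
X_0\otimes X_{-1}\to X_0\otimes X_0\to X_1\otimes X_0\to X_1\otimes X_1.
\]
Hence $\Gamma=\K A_4/\rad^3$ for the linear orientation, and $\Pi$ is the oriented $4$-cycle modulo paths of length $3$.

At $(X_0,X_0)$, the complex $X_{-2}\to X_{-1}\to X_0$ is cut in two different places: $R_1=X_0$ and $R_2=(X_{-1}\to X_0)$. Writing $P_{i,j}$ for the projective module at $(X_i,X_j)$, we get
\[
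K(X_0,X_0)\colon\quad P_{-2,-2}\to P_{-1,-2}\to P_{0,-1}\to P_{0,0}.
\]
The middle map is a path of length $2$. So for non-homogeneous Koszul factors the resolution need not be linear.
\end{myex}

\begin{myex}
A Dynkin species with Coxeter number $h$ has mean length $h/2$. The $d$-representation finite algebra $\Lambda^{(d,s)}$ of type $A$ from \cite{IO11} has an $(s-1,d+1)$-almost Koszul preprojective algebra \cite{GI}. By Proposition~\ref{prop:p}, its mean length is $(s+d)/(d+1)$. So Corollary~\ref{cor:power} applies to any family of these algebras with a common ratio $(s-1)/(d+1)$. For example, $\K A_2\otimes\Lambda^{(3,3)}$ is derived equivalent to a $4$-representation finite algebra, and $(\K A_{2n})^{\otimes r}$ to an $r$-representation finite algebra. When the mean length is not an integer, no factor is homogeneous.

The algebra with a cycle in \cite{Tom} is $3$-homogeneous. So Corollary~\ref{cor:hom} applies to its tensor product with itself or with $\K D_4$.
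\end{myex}

\begin{myex}\label{ex:sharp}
The algebras $\K A_2$ and $\K A_6$ have mean lengths $3/2$ and $7/2$. They are fractionally Calabi-Yau of dimensions $1/3$ and $5/7$, so $\nu^{21}\cong[22]$ for their tensor product \cite[Proposition 1.4]{HIa}. Suppose that it is derived equivalent to a $d$-representation finite algebra. That algebra is connected with $12$ simple modules, so its mean length satisfies $12\ell\in\Z$. By \eqref{eq:L} we have $d(\ell-1)/\ell=22/21$. Hence $d\ge2$ and
\[
12\ell=12+\frac{264}{21d-22}.
\]
No positive divisor of $264$ is congruent to $-1$ modulo $21$, so no such $d$ exists.

Derived equivalences of a different nature do occur for unequal mean lengths, such as the one between $\K A_2\otimes\K A_3$ and $\K E_6$. We do not classify them here.
\end{myex}

\begin{myex}
The real species with vertex algebras $(\R,\C,\C)$ and $(\C,\mathbb H,\mathbb H)$ both have type $B_3$. Their diagrams $\widetilde\Delta$ are $A_5$ and $D_4$, respectively. By Theorem~\ref{thm:nak}, the Nakayama automorphism conjugates $\C$ for the first species and equals $\varepsilon$ for the second. So it is not determined by the Dynkin diagram. Both species are $3$-homogeneous, and Proposition~\ref{prop:frob} applies to their tensor product. There the two signs cancel, and the Nakayama automorphism is induced by conjugation in the first factor.
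\end{myex}

\end{document}
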